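\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsthm,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\nb}[1]{\|#1\|_{(\beta)}}

\begin{document}

\title{\sc Empirical Processes of Exponentially Mixing Systems without Multiple Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that multiple mixing can be removed from the empirical process central
limit theorem for dynamical systems. For every Lipschitz map or $\Z^k$-action,
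exponential decay of two-point correlations implies moment bounds of all orders,
a stretched exponential inequality of Dvoretzky--Kiefer--Wolfowitz type, and
tightness of the multivariate empirical process. The invariance principle thus
follows from the scalar central limit theorem alone. In particular it holds for
all exponentially mixing SRB measures, and for Ledrappier's system, which is not
mixing of order three. For general index classes, no slower rate of mixing
suffices. The main tool is a recursion for the tails of partial sums that
involves only two blocks of observations at a time.
\end{abstract}

\section{Introduction and Statement of Main Results}

Consider a stationary family $(X_i)_{i\in\Z^k}$ of random variables with values
in a metric space $E$ and with marginal law $\mu$. For a bounded measurable
function $g$ and a finite set $I\subset\Z^k$, put
\[
 S_I(g)=\sum_{i\in I}\bigl(g(X_i)-\mu(g)\bigr),\qquad
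 U_n(g)=n^{-k/2}S_{\{1,\dots,n\}^k}(g).
\]
The empirical process indexed by a class $\G$ is $(U_n(g))_{g\in\G}$. The
classical case is $k=1$, $E=\R^d$ and $\G=\{1_{(-\infty,t]}\}$. We say that $g$
\emph{satisfies the CLT} if $U_n(g)$ converges in law to a centered, possibly
degenerate, normal distribution. Our question is what must be added to the CLT
for regular functions in order to obtain weak convergence of the whole process.

For data generated by a dynamical system, one usually controls only regular
observables. Dehling, Durieu and Voln\'y \cite{DDV} found a chaining argument
suited to this situation, based on a fourth moment bound for Lipschitz
functions. Dehling and Durieu \cite{DD} treated $\R^d$-valued data by means of
moments of all orders. They derived these from a multiple mixing property, that
is, from estimates on correlations of every order, and they verified this
property for ergodic torus automorphisms. The method was extended to polynomial
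rates in \cite{DT}, to classes of functions in \cite{DDT1} and to sequential
processes in \cite{DDT2}. All these theorems assume multiple mixing or the
resulting moment bounds. Other approaches to deviation bounds use a Young tower
\cite{CG}, or decay of correlations against all bounded measurable functions
\cite{AFLV}, which is impossible for a nontrivial invertible system.

The standard measure of chaos, however, is the decay of correlations of
\emph{two} Lipschitz observables. Dolgopyat, Kanigowski and Rodriguez Hertz
\cite{DKR} asked whether exponential mixing implies exponential mixing of all
orders. Rokhlin's qualitative question was recently answered positively
\cite{OAI}, but that theorem gives no rate. For SRB measures, Maldonado and
O'Hare \cite{MO} obtain exponential mixing of all orders under an extra
hypothesis on the tails of Pesin sets, and Castro \cite{Ca} proves the scalar CLT
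without it. For general measures, Bassols Cornudella and Castro \cite{BC} show
that both multiple exponential mixing and the CLT can fail. For $\Z^2$-actions,
even mixing of order three can fail \cite{Le}.

We prove that the empirical process does not need an answer to this question. A
\emph{box} is a product of $k$ intervals of integers, and its \emph{size} is the
largest cardinality of these intervals. We use the maximum metric on $\Z^k$ and
on the products $E^I$.

\begin{defi}
The family $(X_i)$ is \emph{pairwise mixing} if there are an integer $L\ge1$ and
a constant $C_0$ with the following property. For every integer $m\ge1$, all
boxes $I,J$ of size at most $m$ with $\dist(I,J)\ge Lm$, and all functions
$\Phi:E^I\to[-1,1]$ and $\Psi:E^J\to[-1,1]$ with Lipschitz constants at most
$e^m$,
\begin{equation}\label{pm}
 \bigl|\Cov\bigl(\Phi((X_i)_{i\in I}),\Psi((X_i)_{i\in J})\bigr)\bigr|\le C_0e^{-m}.
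\end{equation}
\end{defi}

For a general process, this is a condition on functions of two blocks. For the
orbits of a Lipschitz system, it follows at once from ordinary exponential mixing
(Lemma~\ref{orbit}). Only boxes occur in our arguments, so one-sided sequences
and noninvertible maps are covered as well.

As in \cite{DDT1}, we measure a class by brackets with regular ends. A class $\G$
of measurable functions $E\to[0,1]$ is \emph{$(\gamma,\kappa)$-regular} if there
is $C_1\ge1$ such that, for every integer $\ell\ge1$, it is covered by at most
$\exp(C_1\ell^\kappa)$ brackets $\{g:g^-\le g\le g^+\}$ with
\begin{equation}\label{reg}
 0\le g^-\le g^+\le1,\qquad \Lip(g^\pm)\le e^\ell,\qquad
 \mu(g^+-g^-)\le C_1\ell^{-\gamma}.
\end{equation}

\begin{thm}\label{main}
Let $(X_i)_{i\in\Z^k}$ be pairwise mixing and let $\gamma>k/2$. There are
$\beta,\kappa>0$, depending only on $k$, $L$ and $\gamma$, such that the following
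holds for every $(\gamma,\kappa)$-regular class $\G$.
\begin{enumerate}[(i)]
\item There is $C$ such that, for all $n\ge1$ and $y>0$,
\[
 P^*\Bigl(\sup_{g\in\G}|U_n(g)|>y\Bigr)\le C\exp(-y^\beta/C).
\]
\item The sequence $(U_n)$ is asymptotically tight in $\ell^\infty(\G)$, and
asymptotically uniformly equicontinuous for the $L^1(\mu)$ distance.
\item If all bounded Lipschitz functions satisfy the CLT, then $U_n$ converges
weakly in $\ell^\infty(\G)$ to a centered Gaussian process $W$. Its paths are
uniformly continuous for the $L^1(\mu)$ distance, and
\[
 \E\,W(g)W(h)=\lim_{n\to\infty}\E\,U_n(g)U_n(h).
\]
If $\gamma>k$, this limit is the absolutely convergent series
$\sum_{i\in\Z^k}\Cov(g(X_0),h(X_i))$.
\end{enumerate}
\end{thm}

A single Lipschitz function with values in $[0,1]$ forms a regular class. Hence
the invariance principle for all regular classes is \emph{equivalent} to the
scalar CLT for bounded Lipschitz functions. By \cite{BC}, the latter is not
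automatic. Parts (i) and (ii) hold even when it fails.

Let now $T$ be an action of $\Z^k$ by Lipschitz maps of a metric space $\Omega$,
preserving a probability measure $P$. Write $\|u\|=\|u\|_\infty+\Lip(u)$. The
action is \emph{exponentially mixing} if, for some $C,\lambda>0$ and all bounded
Lipschitz functions $u,v$,
\begin{equation}\label{em}
 |\Cov(u,v\circ T^i)|\le C\|u\|\,\|v\|\,e^{-\lambda|i|},\qquad i\in\Z^k.
\end{equation}

\begin{thm}\label{dyn}
Let $T$ be exponentially mixing and let $\varphi:\Omega\to\R^d$ be H\"older
continuous. Assume that the distribution function $F$ of $\varphi$ has modulus of
continuity
\begin{equation}\label{mod}
 \omega_F(\delta)=O(|\log\delta|^{-\gamma})\quad\mbox{for some }\gamma>k/2 .
\end{equation}
Then the empirical process $U_n(t)=U_n(1_{(-\infty,t]})$ of
$X_i=\varphi\circ T^i$ satisfies (i) and (ii) of Theorem~\ref{main}. If the
bounded Lipschitz functions on $\Omega$ satisfy the CLT, then $U_n$ converges in
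$D([-\infty,\infty]^d)$ to a centered Gaussian process with continuous paths.
\end{thm}

For $k=1$, this is the conclusion of \cite[Theorem 1]{DD} with two-point mixing
in place of multiple mixing. The condition on $F$ is also weaker, since \cite{DD}
requires at least $\gamma>1$. For smooth systems, Castro's theorem removes the
remaining assumption.

\begin{cor}\label{srb}
Let $T$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold, and let $P$ be an
exponentially mixing SRB measure, for instance an exponentially mixing invariant
volume. Then the empirical process invariance principle holds for every H\"older
map $\varphi$ into $\R^d$ that satisfies \eqref{mod} with $\gamma>1/2$.
\end{cor}

Our last result shows that the exponential rate is the exact threshold for
general regular classes.

\begin{thm}\label{sharp}
Let $\rho(n)>0$ satisfy $n^{-1}\log\rho(n)\to0$. There are a bi-Lipschitz
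homeomorphism $T$ of a compact metric space and an invariant probability measure
such that
\begin{enumerate}[(i)]
\item $|\Cov(u,v\circ T^n)|\le C\|u\|\,\|v\|\rho(n)$ for all Lipschitz $u,v$ and
all $n\ge1$;
\item all Lipschitz functions satisfy the CLT;
\item for some class $\G$ that is $(\gamma,\kappa)$-regular for all
$\gamma,\kappa>0$, the sequence $\sup_{g\in\G}|U_n(g)|$ is not bounded in
probability.
\end{enumerate}
\end{thm}

Theorem~\ref{main} is proved in two steps. Section~\ref{sec:ip} deduces it from a
moment bound, by a variant of the chaining of \cite{DDV,DDT1}.
Section~\ref{sec:mb} derives this bound from \eqref{pm}. The idea is that a large
sum requires either one very large block or two large blocks far apart. The
second event has roughly the square of the probability of one large block.
Iterating over all scales turns Chebyshev's inequality into a stretched
exponential bound. This alternative goes back to Hoffmann-J{\o}rgensen \cite{HJ}
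for independent summands. Recursions with gaps proportional to the blocks were
used for strongly mixing sequences in \cite{MPR}. Section~\ref{sec:dyn} contains
the applications and Section~\ref{sec:sharp} the counterexample.

We do not prove exponential mixing of higher order, and we make no attempt to
optimize $\beta$ and $\kappa$. The results of \cite{Ca,BC} are quoted from the
account in \cite{MO}. We claim no novelty for the scalar CLT, nor for any moment
estimate on a fixed observable that its proof in \cite{Ca} may contain.

\section{An invariance principle for the empirical process}\label{sec:ip}

For $\beta\in(0,1)$ we use the norm
\[
 \nb{Z}=\sup_{p\ge2}p^{-1/\beta}\|Z\|_p .
\]
Markov's inequality at the order $p=2y^\beta$ gives
\begin{equation}\label{tail}
 P\bigl(|Z|>e\,2^{1/\beta}y\nb{Z}\bigr)\le e^{-y^\beta},\qquad y\ge1 .
\end{equation}
Conversely, if $P(|Z|>by)\le e^{-y^\beta}$ for all $y\ge1$, then integration gives
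$\nb{Z}\le C_\beta b$. Bounding the $L^p$ norm of a maximum by its
$L^{p+\log N}$ norm, we also get
\begin{equation}\label{max}
 \Bigl\|\max_{j\le N}|Z_j|\Bigr\|_{(\beta)}\le e(1+\log N)^{1/\beta}\max_{j\le N}\nb{Z_j}.
\end{equation}

In this section we make the following assumption, which propagates bounds from
the scale $\log\Lip(g)$ to all larger scales.

\medskip\noindent
{\bf Assumption (M).} For every $\eta\in(0,1/2]$ there are $\beta\in(0,1)$ and
$A\ge1$ with the following property. Let $\ell\ge1$ be an integer and let
$g:E\to[0,1]$ satisfy $\Lip(g)\le e^\ell$. Let $M\ge1$ and $s\ge0$ be such that
\[
 \nb{S_I(g)}\le M\quad\mbox{and}\quad\|S_I(g)\|_2\le s
\]
for all boxes of size at most $\ell$. Then, for all $n\ge\ell$ and all boxes $I$ of
size at most $n$,
\begin{equation}\label{M}
 \nb{S_I(g)}\le A\Bigl[(s+e^{-\ell/4})(n/\ell)^{k/2}+M(n/\ell)^\eta\Bigr].
\end{equation}

\begin{thm}\label{ip}
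Assume (M) and let $\gamma>k/2$. Put $\varepsilon=\min(\gamma,k)-k/2$ and
$\eta=\min(\varepsilon/8,1/2)$. Let $\beta$ be given by (M), and put
$\kappa=\beta\eta/2$. Then every $(\gamma,\kappa)$-regular class satisfies (i),
(ii) and (iii) of Theorem~\ref{main}, apart from the last sentence of (iii).
\end{thm}

\noindent{\em Proof of Theorem~\ref{ip}.}
Decreasing $\gamma$ preserves regularity, so we assume
$\gamma=k/2+\varepsilon\le k$. Put $A'=2A(2^{1/\beta}+2)$, fix an integer $R\ge2$
with $R^\eta\ge2A'$, and set
\[
 \ell_q=R^q,\qquad v_q=C_1\ell_q^{-\gamma},\qquad q\ge0 .
\]
Below, $C$ denotes constants that do not depend on $n$ or $q$.

For $g\in\G$ and $q\ge1$, choose a bracket $[g_q^-,g_q^+]$ containing $g$ from the
cover \eqref{reg} with $\ell=\ell_q$. Let $[g_0^-,g_0^+]=[0,1]$. Replacing $g_q^-$
by $\max_{j\le q}g_j^-$ and $g_q^+$ by $\min_{j\le q}g_j^+$, we may assume that
these brackets are nested. They still satisfy \eqref{reg}. We call them the
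brackets of level $q$. Their number is at most
$\exp(C_1\sum_{j\le q}\ell_j^\kappa)\le\exp(C\ell_q^\kappa)$.

We first estimate the sums over boxes that are too small for \eqref{M} to apply.
For $q\ge1$, let $M_q$ be the least number $\ge1$ such that $\nb{S_I(f)}\le M_q$
whenever $I$ has size at most $\ell_q$ and $f$ is a measurable function lying in a
bracket of level $q-1$. Clearly $M_q\le\ell_q^k$.

\begin{lem}\label{local}
We have $M_q\le C\ell_q^{k/2+\eta}$.
\end{lem}

\begin{proof}
Let $f$ lie in a bracket $[g^-,g^+]$ of level $q\ge1$, and let $I$ have size at
most $\ell_{q+1}$. Then
\[
 |S_I(f)|\le|S_I(g^-)|+|S_I(g^+)|+\ell_{q+1}^kv_q .
\]
The functions $g^\pm$ lie in a bracket of level $q-1$. So \eqref{M} applies to
them with $\ell=\ell_q$, $n=R\ell_q$, $M=M_q$ and $s=2^{1/\beta}M_q$. It gives
\[
 M_{q+1}\le A'R^{k/2}M_q+C_1R^k\ell_q^{k-\gamma}.
\]
Since $k-\gamma<k/2$ and $A'\le R^\eta/2$, the ratios $r_q=M_q/\ell_q^{k/2+\eta}$
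satisfy $r_{q+1}\le r_q/2+C$. They are therefore bounded.
\end{proof}

For $q\ge1$, let $\H_q$ be the set of differences $h=f-f'$ such that $f$ and $f'$
are ends of brackets of level $q-1$ or $q$, and $\mu(|h|)\le3v_{q-1}$. Then
$\log|\H_q|\le C\ell_q^\kappa$. Put
\[
 D_{n,q}=\max_{h\in\H_q}|U_n(h)|,\qquad \theta=1-\frac{\varepsilon}{2\gamma}.
\]

\begin{lem}\label{links}
If $q\ge1$ and $\ell_q\le n^\theta$, then $\nb{D_{n,q}}\le C\ell_q^{-\eta/2}$.
\end{lem}

\begin{proof}
Let $h\in\H_q$, write $\ell=\ell_q$, and let $I$ have size at most $\ell$. By
Lemma~\ref{local}, $\nb{S_I(h)}\le2M_q\le C\ell^{k/2+\eta}$. Fix $p\ge2$ with
$\gamma/p\le\eta$. Since $S_I(h)$ is centered and $|h|\le1$, H\"older's inequality
gives
\[
 \E\,S_I(h)^2=\sum_{i\in I}\E\bigl[h(X_i)S_I(h)\bigr]
 \le\ell^k\mu(|h|)^{1-1/p}\|S_I(h)\|_p
 \le C\ell^{k-\varepsilon+2\eta}\le C\ell^{k-2\eta}.
\]
The function $(1+h)/2$ takes values in $[0,1]$ and has Lipschitz constant at most
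$e^\ell$. Applying \eqref{M} to it, we obtain
\[
 \nb{U_n(h)}\le C\bigl[\ell^{-\eta}+(\ell/n)^{k/2}n^\eta\bigr].
\]
Now $(1-\theta)k/2\ge\varepsilon/4\ge2\eta$. Hence
$(\ell/n)^{k/2}n^\eta\le n^{-\eta}\le\ell^{-\eta}$. By \eqref{max}, taking the
maximum over $\H_q$ costs a factor $C\ell^{\kappa/\beta}=C\ell^{\eta/2}$.
\end{proof}

Let $Q=Q(n)$ be the largest integer with $\ell_Q\le n^\theta$. We may assume
$Q\ge1$, because $|U_n(g)|\le n^{k/2}$ takes care of finitely many $n$. Since
$\theta\gamma=(k+\varepsilon)/2$, we have $n^{k/2}v_Q\le Cn^{-\varepsilon/2}$.

For $g\in\G$, the link $g_j^--g_{j-1}^-$ belongs to $\H_j$. Moreover
$0\le g-g_Q^-\le g_Q^+-g_Q^-$, and the last function belongs to $\H_Q$. Thus
$|U_n(g-g_Q^-)|\le D_{n,Q}+n^{k/2}v_Q$. It follows that, for $0\le q<Q$,
\begin{equation}\label{chain}
 \sup_{g\in\G}|U_n(g-g_q^-)|\le2\sum_{j=q+1}^QD_{n,j}+Cn^{-\varepsilon/2}.
\end{equation}
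By Lemma~\ref{links}, the right side has $\nb{\cdot}$ norm at most
$C(\ell_q^{-\eta/2}+n^{-\varepsilon/2})$. Taking $q=0$ and using \eqref{tail}
proves (i).

If $g,h\in\G$ and $\mu(|g-h|)\le v_q$ with $1\le q<Q$, then $g_q^--h_q^-\in\H_q$.
By \eqref{chain} and Lemma~\ref{links},
\[
 \lim_{q\to\infty}\limsup_{n\to\infty}\;
 \E^*\sup_{\mu(|g-h|)\le v_q}|U_n(g)-U_n(h)|=0 .
\]
The class $\G$ is totally bounded in $L^1(\mu)$. So (ii) follows from
\cite[Theorem 1.5.7]{VW}.

For (iii) we use a standard approximation, which will also serve later. Suppose
that each $f_q$ satisfies the CLT, with convergence of the variances, and that
\begin{equation}\label{approx}
 \lim_{q\to\infty}\limsup_{n\to\infty}\|U_n(f-f_q)\|_2=0 .
\end{equation}
Then the limiting standard deviations of the $U_n(f_q)$ form a Cauchy sequence,
and $f$ satisfies the CLT with convergence of the variances
\cite[Theorem 3.2]{Bi}.

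Let $f$ be a linear combination of functions $g\in\G$, and let $f_q$ be the same
combination of the $g_q^-$. The function $f_q$ is bounded and Lipschitz, so it
satisfies the CLT. Its variances converge because $U_n(f_q)$ is bounded in $L^4$
by \eqref{M}. Condition \eqref{approx} follows from \eqref{chain}. The
Cram\'er--Wold device now gives Gaussian finite-dimensional limits, and
polarization identifies their covariance. Together with (ii), this proves (iii);
see \cite[Theorems 1.5.4 and 1.5.7, Addendum 1.5.8]{VW}. \hfill$\Box$

\begin{rem}
For $k=1$, we also have $\sup_{g\in\G}|U_n(g)|=O((\log\log n)^{1/\beta})$ almost
surely. Indeed, by \eqref{chain}, $\sup_g|S_I(g)|$ has a measurable majorant of
norm $O(|I|^{1/2})$. Decompose each interval $\{1,\dots,n\}$ with $n\le2^r$ into
dyadic intervals of distinct lengths, and apply \eqref{max} to each length. The
maximum over $n\le2^r$ then has a majorant of norm at most
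$C2^{r/2}\sum_{j\ge0}(1+j)^{1/\beta}2^{-j/2}$. The claim follows from
\eqref{tail} and the Borel--Cantelli lemma.
\end{rem}

\section{Moment bounds for partial sums}\label{sec:mb}

We now show that two blocks at a time suffice to control moments of every order.

\begin{thm}\label{MB}
Every pairwise mixing family satisfies Assumption (M), with $\beta$ depending
only on $k$, $L$ and $\eta$.
\end{thm}

One may always take $M=\ell^k$ and $s=\ell^k\sigma$, where
$\sigma^2=\Var\,g(X_0)$. This gives, for all $p\ge2$ and all boxes of size at most
$n$,
\[
 \|S_I(g)\|_p\le Ap^{1/\beta}
 \Bigl[(\ell^{k/2}\sigma+e^{-\ell/4})\,n^{k/2}+\ell^kn^\eta\Bigr].
\]
This inequality plays the role of the $2p$-th moment bound of
\cite[Theorem 4]{DD}.

\medskip\noindent{\em Proof of Theorem~\ref{MB}.}
Fix $\eta,g,\ell,M,s$ as in (M); the exponent $\beta$ is chosen below
independently of $g,\ell,M,s$. Write $S_I=S_I(g)$ and
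\[
 B_n=(s+e^{-\ell/4})(n/\ell)^{k/2}+M(n/\ell)^\eta\ge1,\qquad n\ge\ell .
\]

\medskip\noindent{\bf Notations:}
A grid of mesh $m$ starting at the lower corner of $I$ cuts $I$ into boxes of size
at most $m$, which we call \emph{cells}. Two cells are \emph{far} if their indices
in the grid are at distance more than $L$. The cells themselves are then at
distance at least $Lm$. At most $L_0=(2L+1)^k$ cells are not far from a given one.

\begin{lem}\label{var}
For $n\ge\ell$ and every box $I$ of size at most $n$, we have
$\E S_I^2\le C_2B_n^2$, where $C_2$ depends only on $k$, $L$ and $C_0$.
\end{lem}

\begin{proof}
Use the grid of mesh $\ell$, which has at most $(2n/\ell)^k$ cells. By the
Cauchy--Schwarz inequality, the pairs of cells that are not far contribute at most
$L_0(2n/\ell)^ks^2$. For sites $i,j$ with $|i-j|\ge L\ell$, apply \eqref{pm} to the
boxes $\{i\}$ and $\{j\}$ with $m=\lfloor|i-j|/L\rfloor\ge\ell$. The far pairs
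therefore contribute at most
\[
 C_0n^k\sum_{|i|\ge L\ell}e^{-\lfloor|i|/L\rfloor}
 \le Cn^k\ell^{k-1}e^{-\ell}\le C'(n/\ell)^ke^{-\ell/2}.\qedhere
\]
\end{proof}

We choose constants in the following order.
\begin{itemize}
\item An integer $K\ge4$ with $(K/2)^\eta\ge4L_0$.
\item A number $\beta\in(0,1/k)$ with $2(4K^k)^{-\beta}\ge3/2$.
\item An integer $c\ge2$ such that $m^k\le e^{m/2}$ for all $m\ge c$.
\item A number $y_1\ge4K^k$ such that, for all $y\ge y_1$,
\begin{equation}\label{y1}
 K^ke^{-(2y)^\beta}+K^{2k}\Bigl(e^{-\frac32y^\beta}+C_0e^{-y^{1/k}/K}\Bigr)
 \le e^{-y^\beta}.
\end{equation}
\item A number $A_1\ge e\,2^{1/\beta}(cK)^k$ with $C_2A_1^{-2}\le e^{-y_1^\beta}$.
\end{itemize}
By the converse of \eqref{tail}, the theorem follows from the next lemma.

\begin{lem}\label{rec}
For all $n\ge\ell$, all boxes $I$ of size at most $n$ and all $y\ge1$,
\[
 P(|S_I|>A_1B_ny)\le e^{-y^\beta}.
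\]
\end{lem}

\begin{proof}
We use induction on $n$. If $n\le cK\ell$, then $I$ is a union of at most $(cK)^k$
disjoint boxes of size at most $\ell$. Hence $\nb{S_I}\le(cK)^kB_n$, and the claim
follows from \eqref{tail}. For $y\le y_1$ and any $n$, it follows from
Lemma~\ref{var} and Chebyshev's inequality. For $y\ge n^k$ it is trivial, because
$|S_I|\le n^k$.

Assume therefore that $n>cK\ell$ and $y_1<y<n^k$. Put $m=\lceil n/K\rceil$, so that
$c\ell\le m\le2n/K<n$. Since $\eta\le k/2$,
\begin{equation}\label{growth}
 B_n\ge(K/2)^\eta B_m\ge4L_0B_m .
\end{equation}
The grid of mesh $m$ cuts $I$ into at most $K^k$ cells. Put $x=A_1B_ny$ and
$t=x/(2K^k)\ge2$. Call a cell $J$ \emph{large} if $|S_J|>t$. The other cells
contribute at most $x/2$ to $|S_I|$. If no two large cells are far, there are at
most $L_0$ large cells. So $|S_I|>x$ implies one of the following:
\begin{enumerate}[(a)]
\item some cell $J$ satisfies $|S_J|>x/(2L_0)$;
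\item two far cells are both large.
\end{enumerate}

By \eqref{growth}, $x/(2L_0)\ge A_1B_m\cdot2y$. The induction hypothesis thus
bounds the probability of (a) by $K^ke^{-(2y)^\beta}$.

For (b), let $\chi:[0,\infty)\to[0,1]$ vanish on $[0,t/2]$, equal $1$ on
$[t,\infty)$, and be affine in between. Its Lipschitz constant is $2/t\le1$. As a
function of $(X_i)_{i\in J}$, the variable $\chi(|S_J|)$ therefore has Lipschitz
constant at most $m^ke^\ell\le e^m$. For far cells $J$ and $J'$, \eqref{pm} gives
\[
 P(J\mbox{ and }J'\mbox{ are large})
 \le P(|S_J|>t/2)\,P(|S_{J'}|>t/2)+C_0e^{-m}.
\]
We have $t/2\ge A_1B_m\,y/(4K^k)$ and $y/(4K^k)\ge1$. By the induction hypothesis
and the choice of $\beta$, the product on the right is at most
\[
 \exp\bigl(-2(4K^k)^{-\beta}y^\beta\bigr)\le e^{-\frac32y^\beta}.
\]
Also $m\ge n/K\ge y^{1/k}/K$. There are at most $K^{2k}$ pairs of cells. Adding
the probabilities of (a) and (b) and using \eqref{y1} completes the induction.
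\end{proof}

\noindent{\em Proof of Theorem~\ref{main}.}
After Theorems~\ref{ip} and~\ref{MB}, only the last sentence of (iii) remains. Let
$g,h\in\G$ and $m=\lfloor|i|/L\rfloor\ge1$. Replace $g$ and $h$ by the lower ends
of brackets \eqref{reg} with $\ell=m$, and apply \eqref{pm}. This gives
\[
 |\Cov(g(X_0),h(X_i))|\le2C_1m^{-\gamma}+C_0e^{-m}.
\]
For $\gamma>k$ this is summable over $\Z^k$, so $\E\,U_n(g)U_n(h)$ converges to the
stated series. \hfill$\Box$

\section{Exponentially mixing dynamical systems}\label{sec:dyn}

We apply Theorem~\ref{main} to the orbits themselves, with $E=\Omega$ and $\mu=P$.

\begin{lem}\label{orbit}
If $T$ satisfies \eqref{em}, then the family $(T^ix)_{i\in\Z^k}$ is pairwise
mixing.
\end{lem}

\begin{proof}
Choose $\Lambda\ge0$ with $\Lip(T^i)\le e^{\Lambda|i|}$. Let $I,J,\Phi,\Psi$ be as
in \eqref{pm}, and let $i_0,j_0$ be the lower corners of $I,J$. The two random
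variables in \eqref{pm} have the form $u\circ T^{i_0}$ and $v\circ T^{j_0}$, with
$\|u\|,\|v\|\le2e^{(1+\Lambda)m}$. Their covariance is at most
$4C\exp((2+2\Lambda-\lambda L)m)$. Any $L\ge(3+2\Lambda)/\lambda$ will do.
\end{proof}

\begin{lem}\label{rect}
Under the assumptions of Theorem~\ref{dyn}, the class of functions
$1_{\{\varphi\le t\}}$, $t\in[-\infty,\infty]^d$, is $(\gamma,\kappa)$-regular on
$\Omega$ for every $\kappa>0$.
\end{lem}

\begin{proof}
Let $m\ge1$ be an integer and put $\delta=e^{-m}$. The marginals $F_j$ of $F$ also
satisfy \eqref{mod}. Cut the $j$-th axis $[-\infty,\infty]$ into at most
$m^\gamma+1$ intervals on which $F_j$ increases by at most $m^{-\gamma}$. Consider
a product $\prod_j[t_j^-,t_j^+]$ of such intervals. Let $f^+$ be the product over
$j$ of the piecewise affine functions of $x_j$ that decrease from $1$ to $0$ on
$[t_j^+,t_j^++\delta]$. Define $f^-$ in the same way with $[t_j^--\delta,t_j^-]$.
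The factor is $1$ if $t_j^+=\infty$, and $0$ if $t_j^-=-\infty$. Then
$f^-\le1_{(-\infty,t]}\le f^+$ for all $t$ in the product, and
\[
 \Lip(f^\pm)\le de^m,\qquad \E(f^+-f^-)\circ\varphi\le Cm^{-\gamma}.
\]

Let $\alpha$ be the H\"older exponent of $\varphi$, put $b=e^{2m/\alpha}$, and
define
\[
 g^+(x)=\sup_{y\in\Omega}\bigl(f^+(\varphi(y))-b\,\dist(x,y)\bigr),\qquad
 g^-(x)=\inf_{y\in\Omega}\bigl(f^-(\varphi(y))+b\,\dist(x,y)\bigr).
\]
These functions are $b$-Lipschitz and take values in $[0,1]$. They satisfy
$g^-\le f^-\circ\varphi$ and $f^+\circ\varphi\le g^+$. Only points $y$ within
distance $1/b$ of $x$ matter, so
$|g^\pm-f^\pm\circ\varphi|\le Ce^mb^{-\alpha}=Ce^{-m}$.

Given $\ell$, take $m=\lfloor\alpha\ell/2\rfloor$, or the single bracket $[0,1]$ if
this number is $0$. We obtain $O(\ell^{\gamma d})$ brackets satisfying
\eqref{reg}.
\end{proof}

\noindent{\em Proof of Theorem~\ref{dyn}.}
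Apply Theorem~\ref{main}, using Lemmas~\ref{orbit} and~\ref{rect}. The $L^1$
distance between $1_{\{\varphi\le s\}}$ and $1_{\{\varphi\le t\}}$ is at most
$\sum_j|F_j(s_j)-F_j(t_j)|$, so the limit has continuous paths. Weak convergence
for the supremum norm implies weak convergence in $D([-\infty,\infty]^d)$.
\hfill$\Box$

\paragraph*{Smooth systems.}
Corollary~\ref{srb} follows from Theorem~\ref{dyn} and the next result, which is
used nowhere else in this paper.

\begin{thm*}[Castro \cite{Ca}; see {\cite[Question 1.4 and the discussion after it]{MO}}]
Let $T$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold, and let $P$ be an
SRB measure satisfying \eqref{em}. Then every Lipschitz function satisfies the
CLT.
\end{thm*}

The same argument gives the invariance principle for every regular class, and
these classes need not be finite-dimensional. Suppose for instance that $P$ is a
volume, and consider, in a chart of dimension $d$, the subgraphs of the functions
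in a bounded subset of $C^r([0,1]^{d-1})$. This subset is covered by
$\exp(C\delta^{-(d-1)/r})$ balls of radius $\delta$ for the supremum norm
\cite[Theorem 2.7.1]{VW}. Taking $\delta=1/\ell$ and smoothing the indicators at
scale $\delta$ shows that the class is $(1,(d-1)/r)$-regular. The invariance
principle therefore holds for it when $r$ is large enough.

For ergodic torus automorphisms, Theorem~\ref{dyn} recovers
\cite[Theorem 2]{DD} from exponential mixing \cite{Li} and Leonov's CLT
\cite{Leo}, with no estimate of multiple correlations. One works on the torus
itself, where the rectangles are bracketed by Lipschitz functions as above.

\paragraph*{Ledrappier's system.}
Let $\Omega$ be the group of $x\in\F_2^{\Z^2}$ such that
$x_i+x_{i+e_1}+x_{i+e_2}=0$ for all $i$. Give it the Haar measure, the shift
action, and the metric $2^{-\min\{|i|:\,x_i\ne y_i\}}$. This action is not mixing
of order three, because $x_0+x_{2^je_1}+x_{2^je_2}=0$ for all $j$ \cite{Le}.

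It is nevertheless exponentially mixing. The dual group is
$\F_2[z,z^{-1},(1+z)^{-1}]$, and the coordinate $x_i$ corresponds to
$z^{i_1}(1+z)^{i_2}$. If the coordinates in $\{0,\dots,m-1\}^2$ and in its
translate by $i$ are dependent, then
\[
 p(z)=z^{i_1}(1+z)^{i_2}q(z)
\]
for some nonzero polynomials $p,q$ of degree less than $2m$. Comparing the orders
of vanishing at $0$ and at $1$ gives $|i|<2m$. A Lipschitz function $u$ is
uniformly within $2^{-r}\|u\|$ of a function $u_r$ of the coordinates in
$[-r,r]^2$, and \eqref{em} follows.

Cohen and Conze \cite[Section 3]{CC} proved the CLT over squares for functions of
finitely many coordinates. The covariances of $u-u_r$ are $O(4^{-r})$, and by the
independence just proved they decay exponentially, uniformly in $r$. So
\eqref{approx} holds and the CLT extends to Lipschitz functions. Thus
Theorem~\ref{dyn} gives the invariance principle for this system. It applies, for
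example, to the uniformly distributed variables
$X_i=\sum_{j\ge1}2^{-j}x_{i+je_1}$.

\section{Slower rates of mixing}\label{sec:sharp}

\noindent{\em Proof of Theorem~\ref{sharp}.}
Replacing $\rho(n)$ by $\min(e^{-\sqrt n},\rho(1),\dots,\rho(n))$, we may assume
that $\rho$ is nonincreasing and summable. For $j\ge1$ put $m_j=16^j$. Since
$\log\rho(n)=o(n)$, there is an odd integer $L_j\ge3$ such that
\begin{equation}\label{Lj}
 2^{-L_j/4}\le\rho(8N_j),\qquad\mbox{where }N_j=2m_jL_j .
\end{equation}

\paragraph*{One scale.}
We fix $j$ and omit it from the notation. Start with independent uniform signs
indexed by $\Z$. Independently, mark each site with probability $1/N$. Call a mark
\emph{isolated} if no other mark is within distance $N$. To an isolated mark $t$
attach the $m$ cells
\[
 [t+2iL,\;t+(2i+1)L),\qquad0\le i<m,
\]
and identify the indices $i$ with the points of $\F_2^{4j}$. For each isolated
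mark, draw an independent uniform affine form $a(i)=b+\langle w,i\rangle$.
Multiply all the signs of the $i$-th cell by the same factor $\pm1$, chosen so that
their sum has the sign $(-1)^{a(i)}$. Call the resulting stationary process
$(Y_t)_{t\in\Z}$. It has three properties.

\begin{enumerate}[(a)]
\item \emph{Its restrictions to sets at distance more than $4N$ are independent.}
Indeed, $Y_t$ depends only on random choices made in $[t-2N,t+2N]$.

\item \emph{Its restrictions to two disjoint intervals of at most $L$ sites are
independent.} Each interval meets at most one cell. The values $a(i)$ are uniform
and pairwise independent. So, given the marks, the signs in any two cells and the
signs outside all cells are independent and uniform.

\item \emph{We have $P(|\sum_{t=1}^{2N}Y_t|\ge m\sqrt L/4)\ge1/(384m)$.} With
probability at least $(1-1/N)^{2N}\ge1/16$ there is an isolated mark in $[1,N]$.
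Its form has $w=0$ with probability $1/m$. Its cells then contribute
$(-1)^b\sum_i|Z_i|$, where each $Z_i$ is a sum of $L$ independent signs. Since
$\E|Z_i|\ge\sqrt{L/3}$ and $\E Z_i^2=L$, the Paley--Zygmund inequality gives
$\sum_i|Z_i|\ge m\sqrt L/4$ with probability at least $1/12$. Finally, $b$ is
independent of everything else. With probability at least $1/2$, the remaining
terms therefore do not reduce the modulus of the sum.
\end{enumerate}

\paragraph*{All scales.}
For each $j$ take $m_j^2$ copies $Y^{j,l}$ of this process, all independent. Let
$T$ be the shift on the product of the corresponding copies of $\{\pm1\}^\Z$, with
the metric
\[
 \dist(y,y')=\sup_{j,l,t}\,2^{-j-|t|}\,|y^{j,l}_t-y'^{\,j,l}_t| .
\]
This space is compact and $T$ is bi-Lipschitz.

To prove (i), fix $n\ge1$. Put $r_j=\lfloor n/4\rfloor$ if $n>8N_j$, and
$r_j=\lfloor\min(n,L_j)/4\rfloor$ otherwise. Let $\pi$ replace by $1$ all
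coordinates $y_t^{j,l}$ with $|t|>r_j$. By (a) and (b), the variables $u\circ\pi$
and $v\circ\pi\circ T^n$ are independent. By \eqref{Lj} and the monotonicity of
$\rho$,
\[
 \dist(y,\pi y)\le2\sup_j2^{-r_j}\le4\max\bigl(2^{-n/4},\rho(n)\bigr)\le C\rho(n).
\]
This gives (i).

For (ii), let $u$ be Lipschitz. Define $u_q$ by replacing by $1$ all coordinates
with $j>q$ or $|t|>q$. Then $\|u_q\|\le\|u\|$ and $\|u-u_q\|_\infty\to0$. By (a),
the sequence $(u_q\circ T^n)$ is finitely dependent, so it satisfies the CLT with
convergence of the variances \cite{HR}. By (i),
\[
 \sup_n\|U_n(u-u_q)\|_2^2\le\|u-u_q\|_\infty^2
 +2\sum_{s\ge1}\min\bigl(\|u-u_q\|_\infty^2,\,C\|u\|^2\rho(s)\bigr)\longrightarrow0 .
\]
So \eqref{approx} holds, and (ii) follows.

For (iii), let $\G$ consist of the $1$-Lipschitz functions
$g_{j,l}(y)=2^{-j-1}(1+y_0^{j,l})$. Those with $2^{-j}\le\delta$ lie in the bracket
$[0,\delta]$, and there are $O(\delta^{-8})$ others. Hence $\G$ is
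$(\gamma,\kappa)$-regular for all $\gamma,\kappa>0$. By (c) and independence, with
probability at least $1-\exp(-m_j/384)$ one of the $m_j^2$ copies satisfies
\[
 |U_{2N_j}(g_{j,l})|\ge2^{-j-1}\,\frac{m_j\sqrt{L_j}}{4\sqrt{4m_jL_j}}=2^{j-4}.
\]
Thus $\sup_{g\in\G}|U_{2N_j}(g)|\to\infty$ in probability. \hfill$\Box$

\end{document}
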